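# Orthogonal polynomials on a cross: a short proof of the Barhoumi–Yattselev asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barhoumi and Yattselev found the strong asymptotics of non-Hermitian orthogonal polynomials on a cross by matrix Riemann–Hilbert analysis. We derive their theorem from an a priori estimate based on the Cauchy–Pompeiu formula and the maximum principle. The proof also removes their restriction on the parameters and improves the error term.

## 1. Introduction

Let $a,b>0$ and $(a_1,a_2,a_3,a_4)=(a,ib,-a,-ib)$. Let $\Delta_j$ be the segment from $a_j$ to $0$, and put $\Delta=\bigcup\Delta_j$. Write $\Delta^\circ$ for $\Delta$ without its five *vertices* $0,a_1,\dots,a_4$. Indices $j$ are taken modulo 4, and $\mathcal Q_j$ is the $j$-th quadrant. The $+$ side of $\Delta_j$ faces $\mathcal Q_{j-1}$, and the $-$ side faces $\mathcal Q_j$.

A weight $\rho$ belongs to $\mathcal W_\ell$, $1\le\ell\le\infty$, if its restrictions $\rho_j$ to the arms satisfy:

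- (i) $\rho_j(z)=\rho_j^*(z)(z-a_j)^{\alpha_j}$, where $\alpha_j>-1$ and $\rho_j^*$ is holomorphic and zero-free near $\Delta_j$;
- (ii) $\rho_2\rho_4/(\rho_1\rho_3)$ is constant near $0$;
- (iii) $\sum_j\rho_j(0)=0$;
- (iv) $\rho_j/\rho_1=\text{const}+O(z^\ell)$ at $0$ for each $j$.

Write the constant in (ii) as $e^{2\pi i\nu}$ with $-\frac12<\operatorname{Re}\nu\le\frac12$, and put
$$\kappa=|\operatorname{Re}\nu|,\qquad \nu_j=(-1)^{j+1}\nu .$$
Let $Q_n$ be the monic polynomial of least degree with $\int_\Delta s^mQ_n\rho\,ds=0$ for $0\le m<n$. Then $\deg Q_n\le n$, and
$$R_n(z)=\frac1{2\pi i}\int_\Delta\frac{Q_n(s)\rho(s)}{s-z}\,ds=O(z^{-n-1}),\qquad z\to\infty .$$

**Known results.** Aptekarev and Yattselev [AY] treated generic contours of minimal capacity, where at most three arcs meet. Yattselev [Y] covered the cross for analytic multiples of the Chebyshev-type weight. The best result for $\mathcal W_\ell$ is due to Barhoumi and Yattselev [BY, Theorems 2.3 and 2.4]. It assumes $\kappa<\sqrt7/2-1$ if $\ell=1$, and $\kappa<\frac12$ if $\ell=2$. Its error term is $O(n^{-d_{\nu,\ell}})$, where $d_{\nu,\infty}=\frac12+\kappa$ and, for finite $\ell$,
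$$d_{\nu,\ell}=\begin{cases}\dfrac{(\frac12+\kappa)(\ell-2\kappa)}{\ell+1+2\kappa},&\ell(1-2\kappa)\ge4\kappa(1+\kappa),\\[3mm]\dfrac{\ell(3-2\kappa)-2\kappa(3+2\kappa)}{2(\ell+3+2\kappa)},&\text{otherwise.}\end{cases}$$
I know of no other proof. The sequel [BY2] applies the same method to a different contour.

**What is new.** We prove the same formulas for all $\ell$ and $\nu$, with the exponent
$$d=\min\Big\{\frac12+\kappa,\ \frac{\ell+1}2-\kappa\Big\}\ge\frac12 .$$
This exceeds $d_{\nu,\ell}$ for finite $\ell$ and equals it for $\ell=\infty$.

We expand $(Q_n,R_n)$ in two model solutions and estimate the coefficient vector $f$ in terms of its own maximum. At each vertex, two Wronskians show that $f$ is nearly holomorphic, apart from a simple pole at $0$. Cauchy's formula then determines $f$. Four parts of the earlier proof disappear.

1. No Riemann–Hilbert problem has to be solved, since $Q_n$ exists by linear algebra. Singular integral operators and small-norm theory are not used.
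2. All discs are fixed. There are no shrinking contours and no optimization of their radii.
3. No corrected global or local parametrix has to be designed. The $1/z$ term and the exceptional indices come from one linear equation for a residue.
4. One short lemma replaces the eleven theta-function lemmas of [BY, §4].

No result of [BY] is used.

**Credit.** The model functions are those of [BY]. Working with the single pair $(Q_n,R_n)$ goes back to Nuttall [N]. Piorkowski [P] uses a priori bounds of a different kind for positive weights. Our test functions are the Bessel and parabolic cylinder functions that occur in the parametrices of [KMVV] and [I]. The cutoffs are a smooth form of the lens opening of [DZ], in the spirit of the $\bar\partial$ method [DMM].

## 2. Statement

The domain $\Omega=\overline{\mathbb C}\setminus\Delta$ is simply connected. With paths in $\Omega$, put
$$w=\sqrt{(z^2-a^2)(z^2+b^2)}\sim z^2,\qquad u(z)=\frac12\int_{a_3}^z\frac{ds}{w}\Big/\int_{a_3}^{a_2}\frac{ds}{w},$$
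$$\mathsf B=2u(a_4),\qquad \mathsf K=\frac{1+\mathsf B}4,\qquad \operatorname{cap}=\frac{\sqrt{a^2+b^2}}2 .$$
In $\mathcal Q_j$ we have $w=(-1)^{j+1}iab+O(z^2)$.

We use the classical inversion of elliptic integrals [WW, Ch. 20]. It gives $\operatorname{Im}\mathsf B>0$, and the inverse of $u$ extends to an even elliptic function $\mathsf z(v)$ of order two with periods $1,\mathsf B$. Correspondingly, $w$ becomes an odd elliptic function $\mathsf w(v)$.

Since $w$ is even and $w_+=-w_-$, we have $u(z)+u(-z)=2u(\infty)=2\mathsf K$ and
$$u_++u_-=1+\mathsf B,\ \ 1,\ \ 0,\ \ \mathsf B\qquad\text{on }\Delta_1,\Delta_2,\Delta_3,\Delta_4\text{ respectively}.\tag{1}$$
Hence the limit of $u$ at $0$ is $\mathsf K-\frac12$ from $\mathcal Q_3$ and $\mathsf K-\frac{\mathsf B}2$ from $\mathcal Q_2$.

**The Szegő function.** Choose continuous branches $\lambda_j$ of $\log(\rho_jw_+)$ such that
$$\sum_j(-1)^j\lambda_j(0)=2\pi i\nu,\qquad\text{and put}\qquad c=\frac1{\pi i}\sum_j\int_{\Delta_j}\lambda_j\,du_+ .\tag{2}$$
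Let $\lambda=\lambda_j$ on $\Delta_2,\Delta_3$ and $\lambda=\lambda_j+2\pi ic$ on $\Delta_1,\Delta_4$. By (1), $\int_{\Delta_1\cup\Delta_4}du_+=-\frac12$, so $\int_\Delta\lambda\,du_+=0$. Therefore
$$S(z)=\exp\Big\{-\frac{w(z)}{2\pi i}\int_\Delta\frac{\lambda(s)}{s-z}\,\frac{ds}{w_+(s)}\Big\}$$
is holomorphic and zero-free in $\Omega$, including at $\infty$.

**The model functions.** The function $\theta(v)=\sum_{m\in\mathbb Z}e^{\pi i\mathsf Bm^2+2\pi imv}$ is even and $1$-periodic, and $\theta(v+\mathsf B)=e^{-\pi i\mathsf B-2\pi iv}\theta(v)$. Its zeros are simple and lie at $2\mathsf K$ modulo periods [WW, Ch. 21]. With $k=n\bmod 2$, put
$$\varphi(v)=e^{-\pi iv}\frac{\theta(v-\mathsf K)}{\theta(v+\mathsf K)},\qquad T_k(v)=e^{\pi ikv}\frac{\theta(v-c-(-1)^k\mathsf K)}{\theta(v-\mathsf K)},$$
$$\Phi=\varphi(u),\qquad \Psi_n=S\cdot(\varphi^nT_k)(u),\qquad \Psi_n^*=S^{-1}\cdot(\varphi^nT_k)(-u).$$
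Let $t=(t_1,t_2)=(\varphi T_k,\,T_{1-k})$. Since $\varphi(-v)=1/\varphi(v)$,
$$X:=\frac{\Psi_n\Psi_{n-1}^*-\Psi_n^*\Psi_{n-1}}{w}=\frac{t_1(u)t_2(-u)-t_1(-u)t_2(u)}{w}.\tag{3}$$

**The constants.** Put
$$(\varsigma,o,\tau)=\begin{cases}(1,\ 3,\ \mathsf K-\tfrac12),&\operatorname{Re}\nu\ge0,\\(-1,\ 2,\ \mathsf K-\tfrac{\mathsf B}2),&\operatorname{Re}\nu<0.\end{cases}$$
Thus $\operatorname{Re}\nu_o=\kappa$, and $\tau$ is the limit of $u$ at $0$ from $\mathcal Q_o$. Let $\Lambda_j$ be the limit of $|z|^{2\nu_j}S^2(z)$ as $z\to0$ along the bisector of $\mathcal Q_j$. Lemma 1 shows that this limit exists and that $X$ is constant. Define
$$E_n=e^{\pi i(\nu_o+\varsigma/4)}\,\frac{\rho_o(\rho_{o-1}+\rho_o)}{\rho_{o-1}}(0)\,\frac{\Gamma(1-\nu_o)}{\sqrt{2\pi}}\,\Lambda_o\Big(\frac{ab}{2n}\Big)^{\frac12-\nu_o}\varphi(\tau)^{2n-2},\tag{4}$$
$$A_n=(-1)^k\operatorname{cap}\,e^{\varsigma\pi ic}\,\varphi\big(c-(-1)^k\mathsf K\big)\,E_n .$$

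**Theorem.** *Let $\rho\in\mathcal W_\ell$, $1\le\ell\le\infty$, and let $\varepsilon>0$. For all sufficiently large $n$ such that*
$$T_k(\mathsf K)\ne0\quad\text{and}\quad|1-A_n|\ge\varepsilon,\tag{5}$$
*we have $\deg Q_n=n$. With $\gamma_n=\lim_{z\to\infty}z^n/\Psi_n(z)$,*
$$\begin{aligned}Q_n&=\gamma_n\big[(1+\upsilon_{n1})\Psi_n+\upsilon_{n2}\Psi_{n-1}\big]&&\text{in }\mathbb C\setminus\Delta,\\ wR_n&=\gamma_n\big[(1+\upsilon_{n1})\Psi_n^*+\upsilon_{n2}\Psi_{n-1}^*\big]&&\text{in }\Omega,\\ Q_n&=\gamma_n\big[(1+\upsilon_{n1})(\Psi_{n,+}+\Psi_{n,-})+\upsilon_{n2}(\Psi_{n-1,+}+\Psi_{n-1,-})\big]&&\text{on }\Delta^\circ.\end{aligned}$$
*Here $\upsilon_{ni}(\infty)=0$ and $\upsilon_{ni}(z)=L_{ni}/z+O(n^{-d})$, locally uniformly in $\Omega$ and on $\Delta^\circ$, where*
$$(L_{n1},L_{n2})=\frac{E_n\,t_1(\tau)}{(1-A_n)X}\,\big(t_2(\tau),\,-t_1(\tau)\big).\tag{6}$$

Section 8 matches this notation with that of [BY].

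## 3. Two lemmas on the model

A *pair* is a vector $y=(q,r)$ of functions defined off $\Delta$, with continuous boundary values on $\Delta^\circ$. The *bracket* of two pairs is $[y,y']=qr'-rq'$. We call $y$

- a *Cauchy pair* if $q_+=q_-$ and $r_+-r_-=\rho q$;
- a *wave* if $r_\pm=\pm\rho\,q_\mp$.

Direct substitution shows that **the bracket of two Cauchy pairs, or of two waves, has no jump on $\Delta^\circ$.**

Besides Plemelj's formula, we use two textbook facts about $\int_{\Delta_j}h(s)(s-z)^{-1}ds$ [G, §8]. If $h$ is smooth up to $0$, then the integral minus $h(0)\log z$ has a finite limit at $0$ in each quadrant. If $h$ has an integrable power or power-logarithmic singularity at $a_j$, then the integral is $o(|z-a_j|^{-1})$.

Thus $Y=(Q_n,R_n)$ is a Cauchy pair, $R_n=o(|z-a_j|^{-1})$ at $a_j$, and $R_n$ is bounded at $0$ by (iii).

The shifts $v\mapsto v+1$ and $v\mapsto v+\mathsf B$ both multiply $\varphi$ by $-1$. They multiply $T_k$ by $(-1)^k$ and $(-1)^ke^{2\pi ic}$ respectively. Also
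$$\varphi^2=\frac2{a^2+b^2}\Big(\mathsf z^2+\frac{b^2-a^2}2+\mathsf w\Big).$$
Indeed, the values of the right side at $\pm v$ have product $1$. So both sides are elliptic with divisor $2(-\mathsf K)-2(\mathsf K)$, and both equal $1$ at $v=0$. It follows that
$$|\Phi|=1\text{ on }\Delta,\qquad|\Phi|>1\text{ in }\Omega,\qquad\Phi'/\Phi=z/w,\qquad\Phi\sim-z/\operatorname{cap}\ \text{ at }\infty.$$

**Lemma 1.**

(a) *$\psi_n=(\Psi_n,\Psi_n^*/w)$ is a wave, and it is $(O(z^n),O(z^{-n-1}))$ at $\infty$.*

(b) *$|S|\asymp|z-a_j|^{-(2\alpha_j+1)/4}$ at $a_j$, and $z^{\nu_j}S$ has a finite nonzero limit at $0$ in $\mathcal Q_j$.*

(c) *$X$ is a constant depending only on $k$. It is nonzero if $T_k(\mathsf K)\neq0$.*

*Proof.* (a) Let $F=\varphi^nT_k$. Then $F(v+1)=F(v)$ and $F(v+\mathsf B)=e^{2\pi ic}F(v)$. By (1), $\rho w_+F(u_\pm)=e^\lambda F(-u_\mp)$. Plemelj's formula gives $S_+S_-=e^{-\lambda}$. Hence $\rho w_+\Psi_{n,\pm}=\Psi^*_{n,\mp}$, which is the wave condition. The orders at $\infty$ follow from the definitions.

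(b) Near $a_j$ we can write $\lambda=l_++l_-$, where $l$ is $\frac{2\alpha_j+1}4\log(z/a_j-1)$ plus a holomorphic function. Then $(\log S+l)/w$ has no jump and is $o(|z-a_j|^{-1})$, so it is holomorphic. This proves the first claim. Near $0$, (2) shows that $\log S+\frac{w}{iab}\,\nu\log z$ has a finite limit in each quadrant. This proves the second.

(c) The function $X=[\psi_n,\psi_{n-1}]$ has no jump. By (3) it is $O(1/w)$ at the vertices, and
$$X(\infty)=T_k(\mathsf K)\,(\varphi T_{1-k})(-\mathsf K)/\operatorname{cap}^2 .$$
So $X$ is constant. The two factors are nonzero multiples of $\theta(c\mp2k\mathsf K)$. They vanish together because $4\mathsf K$ is a period. ∎

From now on $n$ satisfies (5). Put
$$G(v)=t_1(v)t_2(\tau)-t_1(\tau)t_2(v),\qquad J=\lim_{v\to\tau}G(v)/\mathsf z(v).$$

**Lemma 2.** $A_n=E_nJ/X$.

*Proof.* The number $\mathsf h=\mathsf K-\tau$ is a half-period. The function $\mathsf z$ has zeros $\pm\tau$ and poles $\pm\mathsf K$. Hence $\mathsf z(v)\mathsf z(v-\mathsf h)$ is constant, equal to $\mathsf z(0)\mathsf z(\mathsf h)=-\varsigma iab=-\mathsf w(\tau)$.

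The only poles of $t_1$ and $t_2$ are simple ones at $\mathsf K$ and $-\mathsf K$ respectively. So $G/\mathsf z$ has at most a simple pole at $-\tau$. The function $t_2(v-\mathsf h)$ has the same multipliers, a pole at $-\tau$, and one zero. Their quotient is elliptic with at most one simple pole, so it is constant:
$$G(v)=C\,\mathsf z(v)\,t_2(v-\mathsf h)=-C\,\mathsf w(\tau)\,(t_2/\mathsf z)(v-\mathsf h).$$
Letting $v\to\tau$ gives
$$J=Ct_2(\mathsf K-2\mathsf h)=-C(-1)^ke^{(\varsigma-1)\pi ic}\,t_2(\mathsf K).$$
Now let $v\to-\tau$. By (3), $G(-\tau)=-X\mathsf w(\tau)$. Since $(\varphi\mathsf z)(-\mathsf K)=-\operatorname{cap}$, we get
$$X=-C(\varphi t_2)(-\mathsf K)/\operatorname{cap}.$$
Finally, with $c'=c-(-1)^k\mathsf K$, the definitions give
$$\frac{t_2(\mathsf K)}{(\varphi t_2)(-\mathsf K)}=e^{\pi i(-1)^k\mathsf K}\,\frac{\theta(c'-\mathsf K)}{\theta(c'+\mathsf K)}=e^{\pi ic}\varphi(c').$$
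Thus $J/X=(-1)^k\operatorname{cap}\,e^{\varsigma\pi ic}\varphi(c')$. ∎

## 4. The coefficient vector

Fix a small $\delta>0$. Implied constants may depend on $\delta$ and $\varepsilon$, but not on $n$. Let $\Omega_\delta$ be the sphere with the open $\delta$-discs about the vertices removed. For a vertex $p$, put $U_p=\{|z-p|\le2\delta\}$, and call $U_p\cap\Omega_\delta$ the *ring* at $p$.

Take a smooth cutoff $\chi$ that equals $1$ near $\Delta$ and vanishes at distance $\ge\delta/10$ from $\Delta$. Its support meets $\Omega_\delta$ inside four disjoint strips, one along each arm. For a pair $y=(q,r)$ on $\Omega_\delta$, define
$$\tilde y=(q\mp\chi r/\rho,\ r)\quad\text{on the }\pm\text{ side of each strip},$$
and $\tilde y=y$ elsewhere. This operation preserves brackets and turns Cauchy pairs into waves.

Define $f=(f_1,f_2)$ on $\Omega_\delta$ by
$$\tilde Y=f_1\psi_n+f_2\psi_{n-1},\qquad\text{that is,}\qquad f=\frac1X\big([\tilde Y,\psi_{n-1}],\,[\psi_n,\tilde Y]\big).\tag{7}$$
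These are brackets of waves. So $f$ is smooth, and it is holomorphic wherever $\chi$ is locally constant, in particular across $\Delta$. By Lemma 1(a) it is holomorphic at $\infty$, with
$$f(\infty)=(\gamma,0),\qquad\gamma=\lim_{z\to\infty}Q_n/\Psi_n .$$
We do not yet know that $\gamma\neq0$. Put
$$M=\max_{\Omega_\delta}|f|>0 .$$

We measure pairs pointwise by $\|y\|=|\Phi^{-n}q|+|\Phi^nr|$, so that $|[y,y']|\le\|y\|\,\|y'\|$. On bounded parts of $\Omega_\delta$ we have $\|\psi_n\|,\|\psi_{n-1}\|=O(1)$, and hence $\|\tilde Y\|=O(M)$.

Where $\chi\ne1$, the factor $|\Phi|^{-2n}$ is exponentially small. Since $\bar\partial\tilde Y=(\mp R_n\bar\partial\chi/\rho,\,0)$ has norm $O(M|\Phi|^{-2n})$, it follows that
$$\bar\partial f=O(M/n).\tag{8}$$

For a wave $\omega$, put $e(\omega)=([\psi_n,\omega],[\psi_{n-1},\omega])$. Then $[\tilde Y,\omega]=e(\omega)\cdot f$, where the dot product is bilinear. Also
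$$\det\big(e(\omega),e(\omega')\big)=X\,[\omega,\omega'].\tag{9}$$

**Lemma 3.** *Let $\Sigma$ be a sector of a ring that crosses one strip and avoids the others. On $\Sigma$, let $P=(q,r)$ be a holomorphic Cauchy pair, and let $\omega=(q_\omega,r_\omega)$ be a holomorphic wave with $\|\omega\|=O(1)$. Suppose that $r=r_\omega(1+O(1/n))$ throughout $\Sigma$ when both functions are continued analytically from either side of the arm. Then*
$$[Y,P]=e(\omega)\cdot f+O(M/n)\quad\text{on }\Sigma .$$

*Proof.* On the $\pm$ side, the continuations of $r$ and $r_\omega$ from the opposite side are $r\mp\rho q$ and $\mp\rho q_\omega$. Hence $q\mp r/\rho=q_\omega(1+O(1/n))$. The first component of $\tilde P$ differs from this by $\pm(1-\chi)r/\rho$, which contributes an exponentially small amount to the norm. Thus $\|\tilde P-\omega\|=O(1/n)$. Now use $[Y,P]=[\tilde Y,\tilde P]$. ∎

## 5. The endpoints

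**Proposition 4.** *On the ring at $a_j$, the vector $f$ is within $O(M/n)$ of a vector holomorphic in $U_{a_j}$.*

*Proof.* Put $\alpha=\alpha_j$ and $\xi=\int_{a_j}^z s\,ds/w$. Then $\operatorname{Re}\xi=\log|\Phi|$, the function $\xi^2$ is a local coordinate, and $\arg\xi_\pm=\mp\pi/2$. On the arm, write $\rho=h^2|\xi|^{2\alpha}$ with $h$ holomorphic and zero-free in $U_{a_j}$. The function $g=h\xi^\alpha e^{-n\xi}$ satisfies $g_+g_-=\rho$. Hence
$$\omega^m=\xi^{m-1/2}\big(i(-1)^m/g,\ g\big),\qquad m=0,1,$$
are waves, and $[\omega^0,\omega^1]=2i$.

We use the following facts [DLMF, 10.25.2, 10.34.2, 10.40.2]. The function $x^{-\mu}I_\mu(x)$ is even and entire, and
$$K_\mu(e^{\pi i}x)=e^{-\pi i\mu}K_\mu(x)-\pi iI_\mu(x),$$
$$K_\mu(x)=\sqrt{\frac\pi{2x}}\,e^{-x}\big(1+O(1/x)\big),\qquad x\to\infty,\ |\arg x|\le\pi .$$
The connection formula says that the jump of $\xi^\mu K_\mu(n\xi)$ is $\pi i|\xi|^{2\mu}\xi^{-\mu}I_\mu(n\xi)$. Therefore
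$$P^m=\Big(i(-1)^m\sqrt{2\pi n}\;h^{-1}\xi^{m-\alpha}I_{\alpha+m}(n\xi),\ \ \sqrt{2n/\pi}\;h\,\xi^{m+\alpha}K_{\alpha+m}(n\xi)\Big)$$
are Cauchy pairs. The asymptotic formula verifies the hypothesis of Lemma 3 on the ring cut along $\xi>0$. So
$$e(\omega^m)\cdot f=[Y,P^m]+O(M/n),\qquad m=0,1.\tag{10}$$

As $x\to0$, $K_\mu(x)=O(|x|^{-|\mu|}\log(1/|x|))$ [DLMF, §10.30]. Since $\alpha>-1$, the bracket $[Y,P^m]$ is $o(|z-a_j|^{-1})$. It has no jump, so it is holomorphic in $U_{a_j}$.

The vectors $e(\omega^m)$ are holomorphic too, because they are $O(1/\xi)$ by Lemma 1(b). They are $O(1)$ on the ring, and their determinant is $2iX$ by (9). Solving (10) for $f$ proves the claim. ∎

## 6. The centre

The exponent $d$ is the same for all $\ell\ge2$, so we may assume $\ell\in\{1,2\}$. All powers are principal.

**Waves.** Define local coordinates $\zeta_j$ on $U_0$ by
$$\frac{\zeta_j^2}4=\int_0^z\frac{s\,ds}{w}\ \text{ in }\mathcal Q_j,\qquad\zeta_j'(0)=\sqrt{\frac2{ab}}\;e^{-(2j-1)\pi i/4}.$$
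Then $\zeta_{j-1}=i\zeta_j$. The quadrant $\mathcal Q_j$ is given by $|\arg\zeta_j|<\pi/4$, and there $|\Phi|=|e^{\zeta_j^2/4}|$.

Choose $g_4=\sqrt{\rho_1}$, and define holomorphic zero-free functions $g_1,g_2,g_3$ by
$$g_{j-1}g_j=(-1)^j\,i^{\nu_j}\rho_j .\tag{11}$$
The fourth of these equations follows from the other three by (ii).

Put $g=g_j\zeta_j^{\nu_j}e^{-n\zeta_j^2/4}$ in $\mathcal Q_j$. Then $g_+g_-=(-1)^j\rho$ on $\Delta_j$. For $m$ modulo 2 we therefore have waves
$$\omega^m=\begin{cases}(0,\ g)&\text{in }\mathcal Q_j,\ j\equiv m\pmod 2,\\ \big((-1)^{m+1}/g,\ 0\big)&\text{in }\mathcal Q_j,\ j\not\equiv m\pmod 2,\end{cases}\qquad[\omega^1,\omega^2]=1 .$$
By Lemma 1(b), the vectors $e^m=e(\omega^m)$ are bounded at $0$, hence holomorphic in $U_0$. They are $O(1)$ on the ring.

By (iv), each $g_j/\sqrt{\rho_1}$ is a constant plus $O(z^\ell)$. So there are constants $s_j$ with
$$(-1)^jg_j^2\Big(\frac1{\rho_j}+\frac1{\rho_{j+1}}\Big)=(-1)^{j+1}\frac{\rho_j+\rho_{j+1}}{g_{j-1}g_{j+1}}=s_j+O(z^\ell).\tag{12}$$
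Condition (iii), together with $g_1g_2g_3g_4=e^{\pi i\nu_j}\rho_j\rho_{j+2}$, gives
$$s_{j+2}=-s_j,\qquad s_js_{j+1}=\frac{\rho_{j+1}\rho_{j+3}-\rho_j\rho_{j+2}}{g_1g_2g_3g_4}(0)=2i\sin\pi\nu_j .$$
Put
$$\beta_j=s_{j+1}\frac{\Gamma(1-\nu_j)}{\sqrt{2\pi}},\qquad \mathcal E_j(z)=\frac{\beta_j\,n^{\nu_j-1/2}}{\zeta_j(z)} .$$
Since $\beta_{j+2}=-\beta_j$, the function $\mathcal E_j$ depends only on the parity of $j$. It is $O(1)$ on the ring.

**Proposition 5.** *For $m=1,2$, on the ring at $0$, the function $(e^m+\mathcal E_{m+1}e^{m+1})\cdot f$ is within $O(n^{-d}M)$ of a function holomorphic in $U_0$.*

*Proof.* **Step 1: test functions.** The parabolic cylinder function $D_\mu$ is entire and satisfies [DLMF, 12.2.18, 12.9.1]
$$i^{\mu}D_{-\mu-1}(ix)+i^{-\mu}D_{-\mu-1}(-ix)=\frac{\sqrt{2\pi}}{\Gamma(1+\mu)}D_\mu(x),\tag{13}$$
$$D_\mu(x)=x^\mu e^{-x^2/4}\big(1+O(x^{-2})\big),\qquad x\to\infty,\ |\arg x|\le5\pi/8 .\tag{14}$$
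With $x_j=\sqrt n\,\zeta_j$, put
$$y_j^m=\begin{cases}D_{\nu_j}(x_j),&j\equiv m\pmod2,\\ \beta_jD_{\nu_j-1}(x_j),&j\not\equiv m\pmod2.\end{cases}$$
These functions satisfy
$$i^{\nu_j}y^m_{j-1}-i^{-\nu_j}y^m_{j+1}=s_j\,y^m_j .\tag{15}$$
For $j\equiv m$, this is (13) with $\mu=\nu_j$. For $j\not\equiv m$, it is (13) with $\mu=\nu_j-1$, because $s_j\beta_j=i\sqrt{2\pi}/\Gamma(\nu_j)$ by Euler's reflection formula.

Set $r_j^m=g_jy_j^m$ and $q_j^m=(r^m_{j-1}-r^m_j)/\rho_j$, and let $r^m=r_j^m$ in $\mathcal Q_j$. Then $P_j^m=(q_j^m,r^m)$ is a Cauchy pair in the sector
$$\Sigma_j=\{z\in U_0:\ |\arg\zeta_j+\pi/4|<3\pi/8\}$$
around $\Delta_j$. By (14), Lemma 3 applies to $n^{-\nu_m/2}P_j^m$ and the wave $\omega^m+\mathcal E_{m+1}\omega^{m+1}$.

Take a smooth partition of unity $\chi_j$ subordinate to the $\Sigma_j$ and depending only on $\arg\zeta_1$. Put
$$P^m=\sum_j\chi_jP_j^m,\qquad W^m=[Y,P^m].$$
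On the ring, Lemma 3 gives
$$n^{-\nu_m/2}W^m=(e^m+\mathcal E_{m+1}e^{m+1})\cdot f+O(M/n).\tag{16}$$
It remains to show that $W=(W^1,W^2)$ is nearly holomorphic.

**Step 2: $W$ controls $R_n$.** By (11),
$$[P_j^1,P_j^2]=(-1)^ji^{\nu_j}\big(y^1_{j-1}y^2_j-y^1_jy^2_{j-1}\big).$$
The right side is an entire function of $x_1$, and by (15) it does not depend on $j$. By (14), it tends to $1$ at infinity in each of the four sectors. So it equals $1$. Hence $[P^1,P^2]=1$ and
$$R_n=W^2r^1-W^1r^2.\tag{17}$$

**Step 3: the estimate.** The vector $W$ is bounded and smooth on $U_0\setminus\{0\}$. Let $N=\sup_{U_0\setminus\{0\}}|W|$.

The derivative $\bar\partial W$ vanishes outside the overlaps $\Sigma_j\cap\Sigma_{j+1}=\{|\arg\zeta_j|<\pi/8\}$. On such an overlap,
$$\bar\partial W^m=-R_n\,(q^m_{j+1}-q^m_j)\,\bar\partial\chi_{j+1}.$$
There we have the following bounds:

- $y_j^m=O(e^{-n|z|^2/C})$ for some $C>0$, by (14);
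- $q^m_{j+1}-q^m_j=O(|z|^\ell|y_j^m|)$, by (11), (12) and (15);
- $R_n=O(N)$ by (17), and $\bar\partial\chi_{j+1}=O(1/|z|)$.

Thus $\bar\partial W=O(N|z|^{\ell-1}e^{-n|z|^2/C})$. By the Cauchy–Pompeiu formula, $W=H+V$, where $H$ is holomorphic and
$$V(z)=\frac1\pi\iint_{U_0}\frac{\bar\partial W(s)}{z-s}\,dA(s)=O\Big(\frac{N\,n^{-\ell/2}}{1+\sqrt n\,|z|}\Big).$$
The last bound follows by rescaling $s$ by $\sqrt n$.

By (16), $W=O(n^{\kappa/2}M)$ on $\partial U_0$. The maximum principle for $H$ gives $N=O(n^{\kappa/2}M)+O(n^{-1/2}N)$. So $N=O(n^{\kappa/2}M)$ for large $n$. On the ring, therefore,
$$n^{-\nu_m/2}V=O(n^{\kappa-(\ell+1)/2}M)=O(n^{-d}M).$$
Together with (16), and since $d\le1$, this proves the proposition. ∎

## 7. Proof of the theorem

**Cauchy's formula.** On the ring at $0$, $\mathcal E_{o+1}=O(n^{-1/2-\kappa})=O(n^{-d})$. By Proposition 5, the functions $e^o\cdot f$ and $(e^{o+1}+\mathcal E_oe^o)\cdot f$ are within $O(n^{-d}M)$ of holomorphic functions. By (9), this linear system has determinant $\varsigma X$.

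Solving it, we find $f=f^\circ+O(n^{-d}M)$ on the ring. Here $f^\circ$ is holomorphic in $U_0$ except for at most a simple pole at $0$, and
$$e^o\cdot f^\circ\quad\text{and}\quad(e^{o+1}+\mathcal E_oe^o)\cdot f^\circ\quad\text{are holomorphic at }0.\tag{18}$$

Let $L$ be the residue of $f^\circ$, and put $F=f-(\gamma,0)-L/z$. By the above and Proposition 4, on every ring $F=H_p+O(n^{-d}M)$ with $H_p$ holomorphic in $U_p$. At the origin, $H_0=f^\circ-(\gamma,0)-L/z$.

For $z$ outside the interiors of the discs $U_p$, the Cauchy–Pompeiu formula and (8) give
$$F(z)=\sum_p\frac1{2\pi i}\oint_{|s-p|=\delta}\frac{(F-H_p)(s)}{z-s}\,ds+\frac1\pi\iint_{\Omega_\delta}\frac{\bar\partial f(s)}{z-s}\,dA(s)=O(n^{-d}M).$$
So $H_p=O(n^{-d}M)$ on $\partial U_p$, and by the maximum principle throughout $U_p$. Consequently
$$f=(\gamma,0)+L/z+O(n^{-d}M)\ \text{ on all of }\Omega_\delta,\qquad H_0(0)=O(n^{-d}M).\tag{19}$$

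**The residue.** In $\mathcal Q_o$ we have $e^o=g\,(\Psi_n,\Psi_{n-1})=\eta\,t(u)$, where $\eta=gS\Phi^{n-1}$. The vector $t(u)$ continues holomorphically to $0$, and $t(\tau)\ne0$ by (3). So $\eta$ also continues holomorphically, and $\eta(0)\neq0$ by Lemma 1(b).

The first condition in (18) says that $L=\sigma\,(t_2(\tau),-t_1(\tau))$ for a scalar $\sigma$. Then $t(u)\cdot L=\sigma G(u)$. Using $\det(e^o,e^{o+1})=\varsigma X$, we get
$$(e^o\cdot f^\circ)(0)=\eta(0)\big(\sigma J+\gamma t_1(\tau)+t(\tau)\cdot H_0(0)\big),\qquad e^{o+1}(0)\cdot L=-\frac{\varsigma X\sigma}{\eta(0)} .$$
The second condition in (18) therefore reads
$$X\sigma=\frac{\varsigma\beta_o\,n^{\nu_o-1/2}\eta(0)^2}{\zeta_o'(0)}\big(\sigma J+\gamma t_1(\tau)+O(n^{-d}M)\big).$$
The prefactor is exactly $E_n$ from (4). To see this, substitute $\beta_o=-s_{o-1}\Gamma(1-\nu_o)/\sqrt{2\pi}$ and
$$\eta(0)^2=g_o(0)^2\Big(\frac2{ab}\Big)^{\nu_o}\Lambda_o\,\varphi(\tau)^{2n-2},\qquad-\frac1{\zeta_o'(0)}=e^{\varsigma\pi i/4}\sqrt{\frac{ab}2},$$
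and note that (11) and (12) give
$$\varsigma\, s_{o-1}\,g_o(0)^2=e^{\pi i\nu_o}\,\frac{\rho_o(\rho_{o-1}+\rho_o)}{\rho_{o-1}}(0).$$
By Lemma 2, the equation becomes
$$(1-A_n)X\sigma=E_n\big(\gamma t_1(\tau)+O(n^{-d}M)\big).$$
Since $E_n=O(1)$ and $|1-A_n|\ge\varepsilon$, we obtain $L=\gamma\,(L_{n1},L_{n2})+O(n^{-d}M)$ with $L_{ni}=O(1)$.

**Conclusion.** Inserting this into (19) gives $M=O(|\gamma|)+O(n^{-d}M)$. Hence $M=O(|\gamma|)$ for large $n$. Since $M>0$, we have $\gamma\ne0$, so $\deg Q_n=n$ and $\gamma=\gamma_n$. Therefore
$$f/\gamma_n=(1,0)+(L_{n1},L_{n2})/z+O(n^{-d})\quad\text{on }\Omega_\delta .$$

Put $(1+\upsilon_{n1},\upsilon_{n2})=f/\gamma_n$. Any compact subset of $\Omega$ or of $\Delta^\circ$ lies in $\Omega_\delta$ for small $\delta$, and there $f$ does not depend on the choice of small $\delta$. On a compact subset of $\Omega$ we then have $\tilde Y=Y$, so (7) gives the first two formulas of the theorem. On $\Delta^\circ$, the first components of $\tilde Y_+$ and $\tilde Y_-$ add up to $2Q_n-(R_{n,+}-R_{n,-})/\rho=Q_n$. This gives the third formula. ∎

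## 8. Comparison with the statement in [BY]

This section only translates notation.

**The functions.** In [BY], $\mathsf K$ and $c$ are called $\mathsf K_+$ and $c_\rho$, and $\tau$ corresponds to the point $\boldsymbol o$. The logarithm of their Szegő function contains the term $c\,w(z)\int ds/((s-z)w(s))$, taken along a cut from $a_4$ to $a_1$. Collapsing this cut onto $\Delta_4\cup\Delta_1$ produces the summand $2\pi ic$ in our $\lambda$.

So their $\Phi,S_\rho,T_k$ agree with ours in the left half-plane, which their cuts avoid. By analytic continuation, their $\Psi_n(z^{(0)})$ and $\Psi_n(z^{(1)})$ are our $\Psi_n$ and $\Psi_n^*$.

One convention needs a comment. In [BY] the branches of $\log\rho_j$ and $\log w_+$ are chosen separately, and as printed they make the alternating sum in (2) equal to $2\pi i(\nu+1)$. Their Proposition 2.1, their proof and their examples require the value $2\pi i\nu$, which is the one used here.

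**The indices.** Their point $\boldsymbol z_k$ corresponds to $v=c-(-1)^k\mathsf K+l_k+m_k\mathsf B$, and $\sigma_k=(-1)^{l_k+m_k+k}$. Hence
$$\sigma_k\Phi(\boldsymbol z_k)=(-1)^k\varphi\big(c-(-1)^k\mathsf K\big),$$
and $\boldsymbol z_k\ne\infty^{(0)}$ means $T_k(\mathsf K)\ne0$.

For $\operatorname{Re}\nu>0$, our $A_n$ is now their $A_{\rho,n}$ verbatim. For $\operatorname{Re}\nu<0$, the relation $S_+S_-\rho w_+=1$ on $\Delta_3$ gives $\Lambda_2\Lambda_3=-e^{-\pi i\nu}(ab\rho_3(0))^{-2}$. With (ii) and (iii), this yields
$$e^{-\pi i\nu}\,\frac{\rho_2(\rho_1+\rho_2)}{\rho_1}(0)\,\Lambda_2=\frac1{(ab)^2}\,\frac{\rho_3+\rho_4}{\rho_3\rho_4}(0)\,\Lambda_3^{-1},$$
so again $A_n=A_{\rho,n}$. Thus (5) defines their set $\mathbb N_{\rho,\varepsilon}$.

For $\operatorname{Re}\nu=0$ they put $A_{\rho,n}=L_{ni}=0$. In this case $E_n=O(n^{-1/2})=O(n^{-d})$, so the two statements agree for large $n$ in their range $\varepsilon<\frac12$.

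**The residues.** If $\boldsymbol z_k$ lies over a finite point, then $J\ne0$ and $E_n/X=A_n/J$. Since $\Phi'(0)=0$,
$$\frac{J}{t_1(\tau)t_2(\tau)}=(-1)^k\,\frac{(T_0/T_1)'}{T_0/T_1}(\boldsymbol o),$$
where the derivative is taken in $z$. This turns (6) into their formula for $L_{ni}$. Formula (6) also covers the case where $\boldsymbol z_k$ lies over $\infty$, for which [BY] omit the expression.

**The exponent.** For $\ell=1$, we have $d_{\nu,1}\le\frac38<d$. For $\ell\ge2$, we have $d=\frac12+\kappa=d_{\nu,\infty}$. For finite $\ell\geq 2$, the first expression for $d_{\nu,\ell}$ is clearly smaller than $d$. The second is smaller exactly when $2\ell(1-2\kappa)<(1+4\kappa)(3+2\kappa)$, which holds throughout its range.

The theorem therefore contains Theorems 2.3 and 2.4 of [BY].
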